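\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cD{\mathcal{D}}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Alg{Alg}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
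\DeclareMathOperator\rad{rad}

\title[Simple factors of the first Hochschild cohomology]{Simple factors of the first Hochschild cohomology and rigidity of finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 16S80, 16W25, 17B20}

\begin{document}

\begin{abstract}
Let $A$ be any finite dimensional complex algebra. We prove that a simple factor of the Lie algebra $\HH^1(A)$ on which the cup product vanishes is isomorphic to $sl_n(\CC)$. Hence a simple factor of any other type gives a non trivial Lie submodule of $\HH^2(A)$ and a non trivial deformation of $A$. We deduce that the automorphism group of a rigid algebra, and that of a general algebra in any irreducible component of the variety of associative algebras, has simple factors of type $\mathsf A$ only.
\end{abstract}

\maketitle

\textbf{Keywords:} Hochschild cohomology, Gerstenhaber algebra, Levi decomposition, rigid algebra.

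\section{Introduction}

The first Hochschild cohomology space $\HH^1(A)$ of a finite dimensional algebra $A$ is a Lie algebra, and it acts on $\HH^*(A)$ by derivations of the cup product \cite{Ge1}. The subject of this article is a restriction that the cup product imposes on this Lie algebra. We work over $\CC$. By a \emph{simple factor} of a Lie algebra we mean a simple ideal of one of its Levi subalgebras.

The simple factors of $\HH^1(A)$ have been computed for several families. Strametz described $\HH^1(A)$ for monomial algebras in \cite{St}, and S\'anchez-Flores \cite{SF} determined its semisimple part for radical square zero algebras and for certain triangular monomial algebras. Eisele and Raedschelders proved in \cite{ER} that only $sl_2(\CC)$ occurs when $A$ is not wild; related solvability criteria are in \cite{LR,RSS}. Artenstein, Lanzilotta and Solotar \cite{ALS} treated toupie algebras, which are almost all wild and need not be monomial. They found that the Levi subalgebra is $sl_a(\CC)$, where $a$ is the number of arrows from the source to the sink, and they described each $\HH^i(A)$ as a Lie module. All the simple factors found in these computations are special linear, although every simple Lie algebra occurs for some $A$ (Example \ref{ex:all}).

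A second line of work concerns the vanishing of the cup product in positive degrees. Bustamante proved it in \cite{Bu} for triangular quadratic string algebras, and Artenstein, Letz, Oswald and Solotar \cite{ALOS} proved it for all triangular monomial algebras. It also holds for toupie algebras \cite[Section 5.1]{ALS}.

We show that the second phenomenon implies the first one, for every finite dimensional algebra. Our main result, Theorem \ref{main}, is the following:
\begin{quote}
\emph{If $\fs$ is a simple factor of $\HH^1(A)$ and $x\smile y=0$ for all $x,y\in\fs$, then $\fs\simeq sl_n(\CC)$ for some $n$.}
\end{quote}
There is no hypothesis on the quiver, the relations, the representation type or the global dimension of $A$, nor on the radical of $\HH^1(A)$. As far as we know, the statement is new even under the assumption $\HH^2(A)=0$. It shows, for instance, that a Gerstenhaber algebra which is $so_5(\CC)$ or $E_8$ in degree one and zero in degree two is not the Hochschild cohomology of any finite dimensional algebra.

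The theorem also applies to the variety $\Alg_d$ of $d$-dimensional algebras, studied by Gerstenhaber \cite{Ge2} and Gabriel \cite{Ga}, whose irreducible components are known only for small $d$, see \cite{Ma}. We prove in Theorem \ref{generic} that \emph{the automorphism group of a general algebra in any irreducible component of $\Alg_d$ has simple factors of type $\mathsf A$ only}. This includes all rigid algebras, whether or not their second cohomology vanishes. The contrast with Lie algebras is clear, since simple Lie algebras of all types are rigid.

The proof does not use projective resolutions. When the cup product vanishes on $\fs$, the root vectors of $\fs$ extend to families of skew derivations of $A$, parametrized by a maximal torus. The fact that $\fs$ is a factor, and not merely a subalgebra, gives trace identities for these families near the identity of the torus. The identities are algebraic, so they persist at points of order four, where they lead to a contradiction unless $\fs$ has type $\mathsf A$. Some of the tools have known antecedents. The bracket of Lemma \ref{basic} is the binary case of Kharchenko's operations on skew primitive elements \cite{Kh}; see \cite{Wi} for skew derivations in deformation theory. The operators $\varphi_r$ of Section \ref{skew} are modelled on the generators $J(x)$ of Drinfeld's Yangian \cite{Dr}. Lemma \ref{loop} was suggested by the structure theory of finite conformal algebras \cite{DK}. The deformations in Section \ref{H2} are those of \cite{Ge3,CGG}.

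\medskip

Section \ref{prelim} sets up the notation and introduces skew derivations. In Section \ref{skew} we compute the dimensions of the spaces of skew derivations, and in Section \ref{traces} we establish the trace identities. Section \ref{Lie} contains the proof of Theorem \ref{main} and determines the reductive Lie algebras which are the first cohomology of an algebra with trivial cup product. Section \ref{H2} deals with the Lie module $\HH^2(A)$ and with deformations, and closes with examples.

\section{Preliminaries}\label{prelim}

Throughout, $A$ is a finite dimensional associative $\CC$-algebra with unit, $\End(A)$ is the algebra of its linear endomorphisms and $\fd=\Der(A)$. All traces are taken on $A$ unless otherwise stated.

\subsection{Cup product of derivations}
Given $\varphi\in\End(A)$, write
\[\partial\varphi(a,b)=\varphi(ab)-\varphi(a)b-a\varphi(b).\]
The kernel of $\partial$ is $\fd$, and its image is the space $B^2$ of Hochschild $2$-coboundaries. The cup product of $x,y\in\fd$ is the cocycle $(x\smile y)(a,b)=x(a)y(b)$, and $\partial(xy)=x\smile y+y\smile x$. For a Lie subalgebra $\fs$ of $\fd$ there is a morphism of $\fs$-modules
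\[c:\Lambda^2\fs\to\Hom(A\otimes A,A),\qquad c(x\wedge y)=x\smile y-y\smile x.\]
We say that \emph{the cup product vanishes on $\fs$} if $x\smile y$ is zero in $\HH^2(A)$ for all $x,y\in\fs$. Equivalently, $c(\Lambda^2\fs)\subset B^2$.

By the Levi--Malcev theorem, every Levi subalgebra of $\HH^1(A)$ is the image of a Levi subalgebra of $\fd$. Each simple factor of $\HH^1(A)$ is thus the isomorphic image of a simple factor of $\fd$, and we will work with the latter.

\subsection{Simple factors}
We need two standard facts.

\begin{enumerate}
\item[(F1)] Let $M$ be a finite dimensional module over a finite dimensional Lie algebra $\fg$. The ideal $[\fg,\rad\fg]$ annihilates the composition factors of $M$ \cite[Ch.~I, \S5.3]{Bo}. So $\tr_M(nu)=0$ if $n\in[\fg,\rad\fg]$ and $u$ belongs to the unital algebra generated by $\fg$ in $\End(M)$.
\item[(F2)] In a finite dimensional $sl_2$-module, $e$ maps the space of weight $j-2$ onto the space of weight $j$ for every $j\geq1$. On the zero weight space of the simple module of dimension $2j+1$, the operator $fe$ acts by $j(j+1)$ and $\exp(e)\exp(-f)\exp(e)$ acts by $(-1)^j$.
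\end{enumerate}

Fix a Levi subalgebra $\fs\times\fs'$ of $\fd$ with $\fs$ simple. Put $\fn=\fs'+\rad\fd$, and let $\pi:\fd\to\fs$ be the projection along this ideal. The simply connected group $G$ with Lie algebra $\fs$ acts on $A$ by automorphisms. Let $T$ be a maximal torus of $G$, with Lie algebra $\fh$ and Weyl group $W$. The cocharacter lattice of $T$ is the coroot lattice $Q^\vee\subset\fh$. We write $\lambda(x)\in T$ for the value of $\lambda\in Q^\vee$ at $x\in\CC^\times$, and $t^\mu$ for the value of a weight $\mu$ at $t\in T$. Elements of $G$ will be identified with the operators they define on $A$.

A superscript $\mu$ on a $T$-module denotes a weight space. Thus $tDt^{-1}=t^\mu D$ for $D\in\End(A)^\mu$. For each root $\nu$ choose $e_\nu\in\fs^\nu$ and $f_\nu\in\fs^{-\nu}$ with $[e_\nu,f_\nu]=\nu^\vee$. The reflection $s_\nu$ is represented by $\dot s_\nu=\exp(e_\nu)\exp(-f_\nu)\exp(e_\nu)\in G$.

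Since $\fs'$ commutes with $\fs$, we have $\fn^\mu\subset[\fd,\rad\fd]$ for $\mu\neq0$. The trace form of a faithful $\fs$-module is non degenerate, so (F1) gives
\begin{equation}\label{detect}
\tr(e_\nu f_\nu)\neq0,\qquad \tr(Df_\nu)=\tr(\pi(D)f_\nu)\quad\text{for }D\in\fd^\nu.
\end{equation}

\subsection{Skew derivations}

\begin{definition}
Given $t\in T$ and a weight $\mu$, let $\cD^\mu_t$ be the space of all $D\in\End(A)^\mu$ such that
\begin{equation}\label{leibniz}
D(ab)=D(a)\,t^{-1}(b)+t(a)\,D(b)\qquad\text{for all }a,b\in A.
\end{equation}
\end{definition}

Note that $\cD^\mu_1=\fd^\mu$. The space $\cD^\mu_t$ is the kernel of a matrix whose entries are regular functions of $t$, so its dimension is upper semicontinuous.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $D\in\cD^\mu_t$ and $D'\in\cD^{\mu'}_{u}$, and suppose that $\chi=t^{\mu'}u^{\mu}$ is $1$ or $-1$. Then $DD'-\chi D'D\in\cD^{\mu+\mu'}_{tu}$.
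\item If $\epsilon\in T$ and $\epsilon^2=1$, then $\cD^\mu_{t\epsilon}=\cD^\mu_t\,\epsilon$.
\item If $\dot w\in G$ represents $w\in W$, then $\dot w\,\cD^\mu_t\,\dot w^{-1}=\cD^{w\mu}_{w(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression $DD'(ab)-DD'(a)\,(tu)^{-1}(b)-tu(a)\,DD'(b)$ equals
\[Du(a)\;t^{-1}D'(b)+tD'(a)\;Du^{-1}(b).\]
The corresponding expression for $D'D$ is
\[uD(a)\;D't^{-1}(b)+D't(a)\;u^{-1}D(b)=\chi\,Du(a)\;t^{-1}D'(b)+\chi^{-1}\,tD'(a)\;Du^{-1}(b).\]
This proves (1). The other two statements follow directly from \eqref{leibniz}.
\end{proof}

\section{Computation of the spaces of skew derivations}\label{skew}

In this section and the next one we assume that \emph{$\fs$ has rank at least two and the cup product vanishes on $\fs$}.

\subsection{Twisting}
The maps $c$ and $\partial$ are $G$-equivariant, and the image of $c$ is contained in the image of $\partial$. By complete reducibility there is a $G$-equivariant linear map
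\[\Lambda^2\fs\to\End(A),\quad r\mapsto\varphi_r,\qquad\text{such that }\partial\varphi_r=c(r).\]
We regard $\omega\in\Lambda^2\fh$ as an alternating form on $\fh^*$, and also as a map $\omega^\sharp:\fh^*\to\fh$. For $\omega=h\wedge h'$ these are given by
\[\omega(\mu',\mu)=\mu'(\omega^\sharp(\mu)),\qquad \omega^\sharp(\mu)=\mu(h')h-\mu(h)h'.\]
If $\mu\neq0$, every element of $\ker\mu\subset\fh$ is of the form $\omega^\sharp(\mu)$. Define
\[\Theta_\omega=\exp(\varphi_\omega),\qquad D^\omega=\Theta_\omega D\Theta_\omega^{-1}\quad\text{for }D\in\End(A).\]
The map $D\mapsto D^\omega$ is a trace preserving automorphism of the algebra $\End(A)$. The equivariance of $\varphi$ shows that it fixes the elements of $T$, and that $\dot w\Theta_\omega\dot w^{-1}=\Theta_{w\omega}$.

\begin{lemma}\label{twist}
The map $D\mapsto D^\omega$ is an isomorphism from $\cD^\mu_t$ onto $\cD^\mu_{t\exp(\omega^\sharp(\mu))}$.
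\end{lemma}

\begin{proof}
For $a\in A^\xi$ and $b\in A^{\eta}$ we have
$\varphi_\omega(ab)=\varphi_\omega(a)b+a\varphi_\omega(b)+\omega(\xi,\eta)ab$.
Since $\varphi_\omega$ preserves weights, $\Theta_\omega(ab)=e^{\omega(\xi,\eta)}\Theta_\omega(a)\Theta_\omega(b)$. Consequently, for $D\in\cD^\mu_t$,
\[D^\omega(ab)=e^{\omega(\mu,\eta)}D^\omega(a)\,t^{-1}(b)+e^{\omega(\xi,\mu)}t(a)\,D^\omega(b),\]
which is \eqref{leibniz} for $t\exp(\omega^\sharp(\mu))$. The inverse map is obtained from $-\omega$.
\end{proof}

\subsection{Lifting derivations}

\begin{definition}
Let $\nu$ be a root. A point of $T$ is \emph{$\nu$-admissible} if it is of the form $\exp(h)\epsilon$ with $\nu(h)=0$ and $\epsilon^2=1$.
\end{definition}

\begin{proposition}\label{bundle}
Let $\nu$ be a root. For all $t$ in a neighbourhood of a $\nu$-admissible point, $\dim\cD^\nu_t=\dim\fd^\nu$. In particular the spaces $\cD^\nu_t$ form a holomorphic vector bundle on this neighbourhood.
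\end{proposition}

\begin{proof}
By Lemma \ref{twist}, the dimension of $\cD^\nu_{\exp h}$ depends only on $\nu(h)$. In view of Lemma \ref{basic}(2), it is enough to show that it equals $\dim\fd^\nu$ when $\nu(h)$ is small.

Let $(R,\fm)$ be a finite dimensional commutative local algebra and $h\in\fh\otimes\fm$. Equation \eqref{leibniz} with $t=\exp h$ makes sense for elements of $\End(A)^\nu\otimes R$, and Lemmas \ref{basic}(1) and \ref{twist} hold in this setting with the same proofs. We say that $D\in\fd^\nu$ \emph{lifts along $h$} if it is the reduction modulo $\fm$ of a solution. Twisting by an element of $\Lambda^2\fh\otimes\fm$ does not change the reduction, so this property depends only on $\nu(h)\in\fm$. We say that $D$ \emph{lifts to order $n$} if it lifts when $R=\CC[s]/(s^n)$ and $\nu(h)=s$.

We first prove that every $e_\nu$ lifts to every order. If $h\in\fh$ and $\nu(h)=1$, then $e_\nu+s\varphi_{h\wedge e_\nu}$ is a lift to order $2$. Suppose that all the root vectors lift to order $n\geq2$. Since the root system is irreducible of rank at least two, we can write $\nu=\alpha+\beta$ with $\alpha$ and $\beta$ roots. Choose $h_1,h_2\in\fh$ such that
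\[\alpha(h_1)=\beta(h_2)=1,\qquad\alpha(h_2)=\beta(h_1)=0.\]
Over $R=\CC[s_1,s_2]/(s_1^n,s_2^n)$, lift $e_\alpha$ along $s_1h_1$ and $e_\beta$ along $s_2h_2$. By Lemma \ref{basic}(1), the commutator of the lifts is a lift of $[e_\alpha,e_\beta]$ along $s_1h_1+s_2h_2$. Hence $e_\nu$ lifts along $(s_1+s_2)h_1$.

The subalgebra $R_0$ of $R$ generated by $s=s_1+s_2$ is $\CC[s]/(s^{2n-1})$. It is self-injective, so there is an $R_0$-linear retraction $R\to R_0$. Passing to its component of degree zero, we may assume that the retraction is graded. The equation for a lift along $sh_1$ is linear with coefficients in $R_0$. So the retraction sends our lift to a lift of $e_\nu$ to order $2n-1>n$, and the induction is complete.

With the same notation, we may choose the decomposition so that $\nu(\alpha^\vee)\geq1$. Then $\fd^\nu=[e_\alpha,\fd^\beta]$ by (F2). If $E$ lifts $e_\alpha$ along $sh_1$ and $D\in\fd^\beta$, then $[E,D]$ lifts $[e_\alpha,D]$ along $sh_1$, because $\beta(h_1)=0$. Thus every element of $\fd^\nu$ lifts to every order.

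Finally, $\cD^\nu_{\exp(sh_1)}$ is the kernel of a matrix $M(s)$ which is holomorphic in $s$, and every vector of $\ker M(0)$ lifts to a solution modulo every power of $s$. The non zero entries of the Smith normal form of $M(s)$ at $s=0$ are therefore units, and the rank of $M(s)$ is constant near $0$.
\end{proof}

\section{Trace identities}\label{traces}

By (F1), an element of $\fn$ of non zero weight is orthogonal to every derivation for the trace form. We first extend this to certain skew derivations.

\begin{lemma}\label{loop}
Let $\gamma$ be a root and $h\in\fh$ with $\gamma(h)=0$. Then $\tr(nDz)=0$ for all $n\in\fn^\gamma$, $D\in\cD^{-\gamma}_{\exp h}$ and $z\in T$.
\end{lemma}

\begin{proof}
For $j\in\ZZ$ and $s\in\CC$ put $L^j_s=\cD^{j\gamma}_{\exp(sh)}$. Lemma \ref{basic}(1) gives $[L^j_s,L^{j'}_{s'}]\subset L^{j+j'}_{s+s'}$. So $L=\sum_{j,s}L^j_s$ is a Lie subalgebra of $\End(A)$. It contains the subalgebra $L_0=\bigoplus_j\fd^{j\gamma}$, and in particular $\fh$. It is enough to prove that $n\in\rad L$. Indeed, then $n=\frac12[\gamma^\vee,n]\in[L,\rad L]$, and (F1) applies because $D\in L$ and $z$ acts on $A$ as a polynomial in elements of $\fh$.

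Suppose that $n\notin\rad L$. There is a surjection $p$ from $L$ onto a simple Lie algebra $\fk$ with $p(n)\neq0$. We have $\fk=\bigoplus_j\fk^j$, where $\fk^j=\sum_sp(L^j_s)$ is the eigenspace of $\ad p(\gamma^\vee)$ for the eigenvalue $2j$. The Killing form of $\fk$ pairs $\fk^1$ perfectly with $U=\fk^{-1}$. On the other hand $n\in[L_0,\rad L_0]$, since $L_0\cap\rad\fd$ is a solvable ideal of $L_0$. By (F1), applied to the $L_0$-module $\fk$, the element $p(n)$ is orthogonal to $p(L_0^{-1})$. We will obtain a contradiction by proving that $p(L^{-1}_0)=U$.

Let $B_s\subset\End(U)$ be the span of the restrictions of the operators
\[\ad p(x_1)\cdots\ad p(x_m),\qquad m\geq0,\quad x_k\in L^{j_k}_{s_k},\quad\textstyle\sum j_k=0,\quad\sum s_k=s.\]
Then $B_sB_{s'}\subset B_{s+s'}$. Burnside's theorem for the adjoint representation of $\fk$ gives $\sum_sB_s=\End(U)$. The algebra $B_0$ preserves the subspace $p(L_0^{-1})$, which contains $p(f_\gamma)\neq0$. It thus suffices to prove that $B_0=\End(U)$.

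Choose $\omega$ with $\omega^\sharp(\gamma)=h$. The element $[e_\gamma^{s\omega},f_\gamma]$ belongs to $L^0_s$, depends continuously on $s$, and equals $\gamma^\vee$ for $s=0$. Therefore $B_s$ contains an invertible operator for small $s$, and, taking powers, for all $s$. Choose an invertible $g_s\in B_s$ for each $s$. The inverse of $g_{-s}g_s\in B_0$ lies in $B_0$, so $g_s^{-1}\in B_{-s}$. It follows that
\[B_s=B_0g_s=g_sB_0.\]
In particular $g_s$ normalizes $B_0$. The proper subspace $(\rad B_0)U$ is then stable under $\End(U)$, so it is zero and $B_0$ is semisimple. Conjugation by the $g_s$ defines an action of the group $\CC$ on the finite set of primitive central idempotents of $B_0$. This action is trivial because $\CC$ is divisible. These idempotents are then central in $\End(U)$, so $B_0$ is simple.

Write $\End(U)=B_0\otimes C$, where $C\simeq M_l(\CC)$ is the commutant of $B_0$. The automorphisms of $B_0$ are inner, so $B_s=B_0\otimes c_s$ for an invertible $c_s\in C$, unique up to a scalar. Since $c_sc_{s'}$ is proportional to $c_{s+s'}$, the commutator $c_sc_{s'}c_s^{-1}c_{s'}^{-1}$ is a scalar, and it is a bicharacter of $\CC\times\CC$. Taking determinants shows that its values are $l$-th roots of unity, so it is trivial, again by divisibility. The $c_s$ span $C$, whence $C$ is commutative and $B_0=\End(U)$.
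\end{proof}

Let now $\nu$ and $\gamma$ be orthogonal roots. Put
\[(\kappa,\sigma)=(0,1)\ \text{ if $\nu+\gamma$ is not a root},\qquad(\kappa,\sigma)=(2,-1)\ \text{ if $\nu+\gamma$ is a root}.\]
In the second case $\nu$ and $\gamma$ are short roots of a subsystem of type $\mathsf B_2$. By (F2),
\[[f_\gamma,[e_\gamma,e_\nu]]=\kappa e_\nu,\qquad\dot s_\gamma e_\nu\dot s_\gamma^{-1}=\sigma e_\nu.\]
The next proposition says that, inside a trace, skew derivations of weight $\nu$ obey the same rules.

\begin{proposition}\label{key}
Let $\nu$ and $\gamma$ be orthogonal roots and let $z\in T$ satisfy $z^\nu=z^\gamma=1$. Let $t=\nu^\vee(x)$. The equalities
\begin{align}
-\tr([e_\gamma,a]\,[f_\gamma,b]\,z)&=\kappa\tr(abz),\label{casimir}\\
\tr(\dot s_\gamma a\dot s_\gamma^{-1}\,b\,z)&=\sigma\tr(abz)\label{reflection}
\end{align}
hold for all $a\in\cD^\nu_t$ and $b\in\cD^{-\nu}_t$, provided that $x\in\CC^\times$ lies outside a certain finite set. They also hold whenever $t$ is $\nu$-admissible.
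\end{proposition}

\begin{proof}
Since $t^\gamma=1$, Lemma \ref{basic}(1) shows that $e_\gamma$ and $f_\gamma$ act by commutators on $\bigoplus_j\cD^{\nu+j\gamma}_t$. This is an $sl_2$-module with zero weight space $\cD^\nu_t$. Write $\Omega=\ad f_\gamma\ad e_\gamma$. As $z$ commutes with $f_\gamma$, the left hand side of \eqref{casimir} is $\tr(\Omega(a)bz)$. Decomposing $a$ into eigenvectors of $\Omega$ and using (F2), we see that \eqref{casimir} implies \eqref{reflection}.

Outside a finite set of values of $x$, the spaces $\cD^{\pm\nu}_t$ form algebraic vector bundles, and \eqref{casimir} is an algebraic condition. So it is enough to prove it for $x$ near $1$. The assertion for admissible points then follows by continuity from Proposition \ref{bundle}, applied to $\nu$ and $-\nu$.

Put $\mu=\nu$ if $\kappa=0$, and $\mu=\nu-\gamma$ if $\kappa=2$. In both cases $\mu$ is a root and $(\mu+\gamma)(\mu^\vee)\geq1$, so (F2) gives
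\[\fn^{\mu+\gamma}=[e_\mu,\fn^\gamma].\]
By Proposition \ref{bundle} there is a holomorphic family $E(x)\in\cD^\mu_t$, defined near $x=1$, with $E(1)=e_\mu$. Consider
\[K_x=[E(x),\fn^\gamma]\subset\cD^{\mu+\gamma}_t.\]
For $x$ near $1$ we have $\dim K_x\geq\dim\fn^{\mu+\gamma}$. We claim that
\begin{equation}\label{orth}
\tr(K_x\,\cD^{-\mu-\gamma}_t\,z)=0.
\end{equation}
Indeed, let $n\in\fn^\gamma$ and $b'\in\cD^{-\mu-\gamma}_t$. Since $z$ commutes with $E(x)$,
\[\tr([E(x),n]\,b'z)=\tr(n\,[b',E(x)]\,z).\]
The commutator $[b',E(x)]$ belongs to $\cD^{-\gamma}_{t^2}$ by Lemma \ref{basic}(1), and $t^2\in\exp(\CC\nu^\vee)$. Thus the trace vanishes by Lemma \ref{loop}.

Suppose that $\kappa=0$. Then $\fn^{\nu+\gamma}=\fd^{\nu+\gamma}$, and semicontinuity gives $\dim\cD^{\nu+\gamma}_t\leq\dim\fd^{\nu+\gamma}\leq\dim K_x$ for $x$ near $1$. So $K_x=\cD^{\nu+\gamma}_t$ contains $[e_\gamma,a]$, and \eqref{casimir} follows from \eqref{orth}.

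Suppose that $\kappa=2$. Now $K_x$ has codimension at most one in $\cD^\nu_t$. Choose holomorphic families $a(x)\in\cD^\nu_t$ and $b(x)\in\cD^{-\nu}_t$ with $a(1)=e_\nu$ and $b(1)=f_\nu$. By \eqref{detect}, $\tr(a(x)b(x))\neq0$ near $x=1$. Together with \eqref{orth} for $z=1$, this shows that $K_x$ is a hyperplane, equal to the left kernel of the trace pairing between $\cD^\nu_t$ and $\cD^{-\nu}_t$. This kernel is stable under $\Omega$, because the trace pairing is invariant. So $\Omega$ acts on the line $\cD^\nu_t/K_x$ by the scalar
\[\tr\big(\Omega(a(x))\,b(x)\big)\big/\tr\big(a(x)b(x)\big).\]
This scalar is an integer by (F2), it is continuous in $x$, and it equals $2$ at $x=1$. Hence $(\Omega-2)\cD^\nu_t\subset K_x$ near $x=1$, and \eqref{casimir} follows from \eqref{orth}.
\end{proof}

\section{Simple factors of the Lie algebra $\HH^1(A)$}\label{Lie}

We now evaluate the trace identities at $x=i$. The root systems which contain a subsystem of type $\mathsf A_2$ are treated together, and type $\mathsf B_2$ requires a separate computation. Once $\omega\in\Lambda^2\fh$ has been chosen, we abbreviate
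\[D[s]=D^{s\omega},\qquad\text{so that }(D[s])[s']=D[s+s'].\]
In exponents and inside these brackets, $\pi$ is the real number and not the projection.

\begin{proposition}\label{A2}
Suppose that there are roots $\alpha,\beta$ of $\fs$ with $\alpha(\beta^\vee)=\beta(\alpha^\vee)=-1$, and an element $w_0\in W$ with $w_0\alpha=-\alpha$ and $w_0\beta=-\beta$. Then the cup product does not vanish on $\fs$.
\end{proposition}

\begin{proof}
Assume that it vanishes. We normalize $e_{\alpha+\beta}=[e_\alpha,e_\beta]$ and take $\omega=\alpha^\vee\wedge\beta^\vee$. Then
\[\omega^\sharp(\alpha)=-\alpha^\vee-2\beta^\vee,\qquad\omega^\sharp(\beta)=2\alpha^\vee+\beta^\vee,\qquad\omega^\sharp(\alpha+\beta)=\alpha^\vee-\beta^\vee.\]
Let $\nu$ be one of the roots $\alpha,\beta,\alpha+\beta$ and put $\lambda=\omega^\sharp(\nu)$. In each case $\nu(\lambda)=0$ and $\lambda\equiv\nu^\vee$ modulo $2Q^\vee$. Write $z_\nu=\nu^\vee(-1)=\lambda(-1)$. By Lemma \ref{twist} we have $e_\nu[\pi i]\in\cD^\nu_{z_\nu}$, so Lemma \ref{basic}(2) shows that
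\[D_\nu=e_\nu[\pi i]\,z_\nu\]
is a derivation of weight $\nu$. We claim that $\pi(D_\nu)=e_\nu$.

The elements $\epsilon_\pm=(\nu^\vee\mp\lambda)(i)$ of $T$ satisfy
\[\epsilon_\pm^2=1,\qquad\epsilon_\pm^\nu=-1,\qquad\epsilon_+\epsilon_-=z_\nu,\qquad\lambda(\pm i)\,\epsilon_\pm=\nu^\vee(i).\]
In particular $t=\nu^\vee(i)$ is $\nu$-admissible. Put $q=\pi i/2$ and
\[a_\pm=e_\nu[\pm q]\,\epsilon_\pm\in\cD^\nu_t,\qquad b=f_\nu[-q]\,\epsilon_+\in\cD^{-\nu}_t.\]

The element $w=s_\nu w_0$ fixes $\nu$ and has determinant $-1$ on the plane spanned by $\alpha^\vee$ and $\beta^\vee$. Thus $w\omega=-\omega$, $w\lambda=-\lambda$ and $w(\epsilon_+)=\epsilon_-$. Since $w$ fixes $\nu$, it is a product of reflections $s_\gamma$ in roots orthogonal to $\nu$ \cite[Theorem 1.12]{Hu}. Let $\dot w$ be the corresponding product of the elements $\dot s_\gamma$, and let $\sigma=\pm1$ be the product of their signs. Then $\dot we_\nu\dot w^{-1}=\sigma e_\nu$, and therefore $\dot wa_+\dot w^{-1}=\sigma a_-$. Repeated use of \eqref{reflection} with $z=z_\nu$ gives $\tr(\dot wa_+\dot w^{-1}bz_\nu)=\sigma\tr(a_+bz_\nu)$, that is,
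\[\tr(a_-bz_\nu)=\tr(a_+bz_\nu).\]
Moving $\epsilon_\pm$ to the right and using that twisting preserves traces, we find
\begin{align*}
\tr(a_-bz_\nu)&=-\tr(e_\nu[-q]\,f_\nu[-q])=-\tr(e_\nu f_\nu),\\
\tr(a_+bz_\nu)&=-\tr(e_\nu[q]\,f_\nu[-q]\,z_\nu)=-\tr(e_\nu[2q]\,f_\nu\,z_\nu)=-\tr(D_\nu f_\nu).
\end{align*}
The claim now follows from \eqref{detect}.

Finally, $z_\alpha^\beta=z_\beta^\alpha=-1$ and $z_\alpha z_\beta=z_{\alpha+\beta}$, whence
\[[D_\alpha,D_\beta]=-\big[e_\alpha[\pi i],\,e_\beta[\pi i]\big]\,z_{\alpha+\beta}=-D_{\alpha+\beta}.\]
Applying the Lie algebra morphism $\pi$ we get $e_{\alpha+\beta}=-e_{\alpha+\beta}$, which is absurd.
\end{proof}

\begin{proposition}\label{B2}
If $\fs$ has type $\mathsf B_2$, then the cup product does not vanish on $\fs$.
\end{proposition}

\begin{proof}
Assume that it vanishes. Here $G=Sp_4(\CC)$ and $T=(\CC^\times)^2$. We use the roots
\[\alpha=(1,-1),\quad\beta=(1,1),\quad\gamma=(0,2),\quad\delta=(2,0),\]
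whose coroots are $(1,-1)$, $(1,1)$, $(0,1)$ and $(1,0)$. Take $\omega$ such that $\omega^\sharp(\mu_1,\mu_2)=(-\mu_2,\mu_1)$; then $\omega^\sharp(\alpha)=(1,1)$. Write $\overline D=\dot s_\gamma D\dot s_\gamma^{-1}$ and $\{D,D'\}=DD'+D'D$. The reflection $s_\gamma$ exchanges $\alpha$ and $\beta$ and sends $\omega$ to $-\omega$. We may suppose that $e_\beta=\overline{e_\alpha}$ and $f_\beta=\overline{f_\alpha}$. Put
\[E=e_\alpha[\pi i/2]\in\cD^\alpha_{(i,i)},\qquad F=f_\alpha[\pi i/2]\in\cD^{-\alpha}_{(-i,-i)}.\]
We will compute $\tau=\tr(\{E,e_\beta\}\{F,f_\beta\})$ in two ways.

The first computation uses the short orthogonal roots $\alpha$ and $\beta$. Let $\epsilon=(1,-1)$, $\epsilon'=(-1,1)$ and $z=\epsilon\epsilon'$. The point $t=\alpha^\vee(i)=(i,i)\epsilon$ is $\alpha$-admissible, and
\[a=E\epsilon\in\cD^\alpha_t,\qquad b=F\epsilon'\in\cD^{-\alpha}_t.\]
Since $\epsilon^\beta=\epsilon'^\beta=-1$, we have $[e_\beta,a]=\{E,e_\beta\}\epsilon$ and $[f_\beta,b]=\{F,f_\beta\}\epsilon'$. Moreover $\epsilon^\delta=1$ and $\epsilon^\alpha=-1$. So \eqref{casimir}, with $\kappa=2$, reads
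\[-\tau=2\tr(E\epsilon F\epsilon'z)=-2\tr(EF)=-2\tr(e_\alpha f_\alpha).\]
In particular $\tau\neq0$.

The second computation uses the long orthogonal roots $\delta$ and $\gamma$. Let $q=\pi i/4$ and $\zeta=e^q$. For $x$ near $1$ consider the points
\[p(x)=(\zeta x,\ \zeta x^{-1}),\qquad p'(x)=(\zeta^{-1}x,\ \zeta^{-1}x^{-1}).\]
The points $p(1)$ and $p'(1)$ are $\pm\alpha$-admissible. By Proposition \ref{bundle} there are holomorphic families
\[u(x)\in\cD^\alpha_{p(x)},\quad v(x)\in\cD^{-\alpha}_{p'(x)},\qquad\text{with}\quad u(1)=e_\alpha[q],\quad v(1)=f_\alpha[q].\]
For the pair $u(x),\overline{u(x)}$, the scalar $\chi$ of Lemma \ref{basic}(1) is $(p(x)^\beta)^2=-1$. It is also $-1$ for the pair $v(x),\overline{v(x)}$. Therefore
\[y(x)=\{u(x),\overline{u(x)}\}\in\cD^\delta_{(ix^2,1)},\qquad y'(x)=\{v(x),\overline{v(x)}\}\in\cD^{-\delta}_{(-ix^2,1)}.\]
The element $\dot s_\gamma^2=\gamma^\vee(-1)$ acts by $-1$ in weight $\alpha$, so $\overline{y(x)}=-y(x)$. Apply \eqref{reflection} to the roots $\delta$ and $\gamma$, for which $\sigma=1$, at the point $\delta^\vee(ix^2)$, with $a=y(x)$, $b=y'(x)\epsilon'$ and $z=\epsilon'$. We obtain $\tr(y(x)y'(x))=0$ for all but finitely many $x$ near $1$, and hence for $x=1$. But $\overline{u(1)}=e_\beta[-q]$ and $\overline{v(1)}=f_\beta[-q]$, so that
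\[y(1)[q]=\{E,e_\beta\},\qquad y'(1)[q]=\{F,f_\beta\}.\]
Thus $\tau=0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a finite dimensional $\CC$-algebra and let $\fs$ be a simple factor of $\HH^1(A)$ or of $\Der(A)$. If the cup product vanishes on $\fs$, then $\fs\simeq sl_n(\CC)$ for some $n\geq2$.
\end{theorem}

\begin{proof}
As explained in Section \ref{prelim}, we may suppose that $\fs$ is a simple factor of $\Der(A)$. Type $\mathsf B_2=\mathsf C_2$ is excluded by Proposition \ref{B2}. The root systems $\mathsf B_n$ and $\mathsf C_n$ with $n\geq3$, $\mathsf F_4$ and $\mathsf G_2$ contain a subsystem of type $\mathsf A_2$, and their Weyl groups contain $-1$. The root systems $\mathsf D_n$ with $n\geq4$, $\mathsf E_6$, $\mathsf E_7$ and $\mathsf E_8$ contain a subsystem of type $\mathsf D_4$. This in turn contains $\mathsf A_2$, and its Weyl group has an element acting by $-1$ on its span. All these types are therefore excluded by Proposition \ref{A2}.
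\end{proof}

\begin{remark}
The theorem holds over every algebraically closed field of characteristic zero. Indeed, $A$ and $\fs$ are defined over an algebraically closed subfield of finite transcendence degree, this subfield embeds in $\CC$, and both the hypothesis and the conclusion are insensitive to extension of scalars.
\end{remark}

There is no further restriction on the Levi subalgebra.

\begin{corollary}\label{reductive}
Let $\fg$ be a finite dimensional reductive Lie algebra. The following are equivalent:
\begin{enumerate}
\item $\fg\simeq\HH^1(A)$ for a finite dimensional algebra $A$ with $\HH^1(A)\smile\HH^1(A)=0$;
\item $\fg\simeq\HH^1(A)$ for a finite dimensional algebra $A$ with $\HH^j(A)=0$ for all $j\geq2$;
\item every simple ideal of $\fg$ has type $\mathsf A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{main}. Assume (3). Take a connected bipartite graph without multiple edges, whose first Betti number is the dimension of the centre of $\fg$, and which has at least one edge for each simple ideal. Orient all the edges towards the same part, replace each edge $e$ by $n_e\geq1$ parallel arrows, and let $A$ be the path algebra. It is hereditary, so $\HH^j(A)=0$ for $j\geq2$. There are no paths of length two, so $\HH^1(A)$ is the quotient of $\prod_egl_{n_e}(\CC)$ by a central subalgebra whose dimension is the number of vertices minus one. For suitable $n_e$ this is $\fg$.
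\end{proof}

\section{$\HH^2(A)$ as a representation of $\HH^1(A)$ and deformations}\label{H2}

\subsection{The Lie module $\HH^2(A)$}
If a simple Lie algebra $\fs$ is not of type $\mathsf A$, then $\Lambda^2\fs=\fs\oplus X_\fs$, where the kernel $X_\fs$ of the bracket is a simple module; see \cite{Ko}. Since $\dim\fs\geq10$, we have $\dim X_\fs>\dim\fs$.

\begin{theorem}\label{module}
Let $\fs_1,\dots,\fs_m$ be the simple ideals not of type $\mathsf A$ of a Levi subalgebra of $\HH^1(A)$. As a module over this Levi subalgebra, $\HH^2(A)$ contains $M_1\oplus\dots\oplus M_m$, where each $M_j$ is isomorphic to $\fs_j$ or to $X_{\fs_j}$. In particular
\[\dim\HH^2(A)\geq\dim\fs_1+\dots+\dim\fs_m.\]
\end{theorem}

\begin{proof}
The cup product $\Lambda^2\fs_j\to\HH^2(A)$ is a morphism of modules over the Levi subalgebra, and it is not zero by Theorem \ref{main}. Let $M_j$ be a simple submodule of its image. The ideal $\fs_k$ acts non trivially on $M_j$ exactly when $k=j$. So the $M_j$ are pairwise non isomorphic and their sum is direct.
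\end{proof}

\subsection{Rigid and general algebras}
Let $\Alg_d$ be the reduced variety of associative multiplications with unit on $\CC^d$. The orbits of $GL_d(\CC)$ on it are the isomorphism classes, and an algebra is \emph{rigid} if its orbit is open. The tangent space to $\Alg_d$ at $A$ consists of Hochschild $2$-cocycles, and the tangent space to the orbit is $B^2$.

The next lemma recalls the deformation formulas of \cite{Ge3} and \cite{CGG}. As before, $\fs$ is a simple factor of $\Der(A)$ with Cartan subalgebra $\fh$.

\begin{lemma}\label{udf}
Let $h\in\fh$, and let $x$ be a root vector of $\fs$ or an element of $\fh$. There is a holomorphic curve in $\Alg_d$ through $A$ with tangent vector $x\smile h$. The classes of these cocycles generate the image of the cup product $\Lambda^2\fs\to\HH^2(A)$ as an $\fs$-module.
\end{lemma}

\begin{proof}
After rescaling $h$, we may suppose that $[h,x]=0$, or that $[h,x]=-x$ and $x$ is nilpotent. For $a,b\in A$ with $h(b)=kb$, define
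\[a*_sb=\exp(skx)(a)\,b\quad\text{in the first case},\qquad a*_sb=(1+sx)^k(a)\,b\quad\text{in the second case}.\]
These products have the same unit as $A$, and their derivative at $s=0$ is $x\smile h$. Suppose that $h(b')=k'b'$, and let $x_1$ and $x_2$ denote the action of $x$ on the first and second factors of $a\otimes b\otimes b'$. Both $(a*_sb)*_sb'$ and $a*_s(b*_sb')$ are obtained by applying
\[\exp\big(s(k+k')x_1+sk'x_2\big),\qquad\text{respectively}\qquad(1+sx_1)^k(1+sx_1+sx_2)^{k'},\]
and then multiplying the three factors. So $*_s$ is associative.

For the last assertion, the formula $e_\nu\cdot(h\wedge y)=-\nu(h)\,e_\nu\wedge y+h\wedge[e_\nu,y]$ shows that $\fh\wedge\fs$ generates the $\fs$-module $\Lambda^2\fs$.
\end{proof}

\begin{theorem}\label{generic}
\begin{enumerate}
\item If $\HH^1(A)$ has a simple factor which is not of type $\mathsf A$, then $A$ has a one parameter deformation whose infinitesimal is a non zero element of $\HH^2(A)$.
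\item Every irreducible component of $\Alg_d$ has a dense open subset consisting of algebras whose automorphism group has simple factors of type $\mathsf A$ only. In particular this holds for the automorphism group of every rigid algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Theorem \ref{main} and Lemma \ref{udf}.

For (2), let $Z$ be an irreducible component. Let $U$ be the set of points of $Z$ which are smooth points of $\Alg_d$ and where the dimension of the Lie algebra of derivations takes its least value on $Z$. This set is open and dense in $Z$, and the derivations form a vector bundle on it. Let $A\in U$ have multiplication $m$, and put $N=T_m\Alg_d/B^2\subset\HH^2(A)$.

We claim that $\Der(A)$ acts trivially on $N$. Given $v\in T_m\Alg_d$ and $x\in\Der(A)$, choose a holomorphic curve $m_s$ in $U$ with $m_0=m$ and tangent vector $v$. Choose also a holomorphic family $x_s$ of derivations of $m_s$ with $x_0=x$. Differentiating $x_s\cdot m_s=0$ at $s=0$ gives $x\cdot v=-x_0'\cdot m\in B^2$, as claimed.

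Let $\fs$ be a simple factor of $\Der(A)$, which is the Lie algebra of the automorphism group. By Lemma \ref{udf}, the image of $\Lambda^2\fs\to\HH^2(A)$ is contained in the trivial module $N$. Since $\Lambda^2\fs$ has no invariants, this image is zero. So $\fs$ has type $\mathsf A$ by Theorem \ref{main}. Finally, the orbit of a rigid algebra is dense in a component and therefore meets the corresponding set $U$.
\end{proof}

The following examples show that the hypotheses of Theorem \ref{main} are needed.

\begin{example}\label{ex:all}
Every simple Lie algebra $\fs$ is the Levi subalgebra of some $\HH^1(A)$. Let $V=\fs$, let $K\in S^2V$ and $C\in\Lambda^3V$ be the invariant tensors given by the Killing form and the bracket, and let $A$ be the quotient of the tensor algebra of $V$ by the ideal generated by $K$, $C$ and $V^{\otimes4}$. The map $\Der(A)\to gl(V)$ given by the action on $\rad A/\rad^2A$ has nilpotent kernel, which contains the inner derivations. Its image is the stabilizer of the ideal. The ideal meets $V^{\otimes2}$ in $\CC K$ and meets $\Lambda^3V$ in $\CC C$, so this stabilizer is $\fs\oplus\CC$.
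\end{example}

\begin{example}
The theorem concerns factors and not arbitrary simple subalgebras. The $n$-Kronecker algebra is a toupie algebra with $\HH^1=sl_n(\CC)$ and $\HH^2=0$, and every simple Lie algebra embeds in some $sl_n(\CC)$.

It also fails in characteristic $p\geq5$. For $A=\Bbbk[x]/(x^p)$, the Lie algebra $\HH^1(A)=A\frac{d}{dx}$ is the simple Witt algebra. The cup product vanishes on it, because it is $A$-bilinear and alternating.
\end{example}

\begin{example}
Let $V$ have dimension at least $7$ and let $B$ be a non degenerate symmetric or alternating form on $V$. Consider $A=\CC\oplus V\oplus\CC u$, with $vv'=B(v,v')u$ for $v,v'\in V$ and $uV=Vu=u^2=0$. The Levi subalgebra of $\HH^1(A)$ is $\fs=so(V)$ or $\fs=sp(V)$. For $x,y\in\fs$, the cocycle $c(x\wedge y)$ is supported on $V\otimes V$, where it is given by
\[c(x\wedge y)(v,v')=-B(v,[x,y]v')\,u.\]
The cup product thus factors through the bracket $\Lambda^2\fs\to\fs$, and its image is the adjoint representation. It consists of the deformations of $B$ by forms of the opposite symmetry. So the image of the cup product can be as small as Theorem \ref{module} allows.
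\end{example}

\end{document}
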